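\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\MSF}{\mathrm{MSF}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\Poly}{\mathrm{poly}}
\newcommand{\Polylog}{\mathrm{polylog}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{Deterministic Minimum Spanning Tree Labeling Scheme\\ for Any Number of Edge Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fault-tolerant labeling scheme assigns short labels to the vertices and edges of a graph $G$, so that questions about $G-F$ can be answered from the labels of the faulty edges $F$. Polylogarithmic labels for an unbounded number of faults are known for connectivity. We show that they also exist for the \emph{exact minimum spanning forest}. Our labels have $O(\log^3 n)$ bits and are constructed deterministically in polynomial time. For every $F$, the decoder lists all edges that enter the minimum spanning forest in $\tilde O(|F|)$ time. The scheme rests on a structural theorem: each edge of a weighted graph can be given a fixed list of $O(\log^2 n)$ edges such that, whichever edges fail, every replacement edge is on the list of a faulty edge. This list size is optimal. We also prove that labels of $\Omega(\log^2 n)$ bits are necessary already for two faults, and we match this bound on every class of graphs that excludes a fixed minor. Finally, we give a deterministic connectivity labeling scheme for $f$ faults that is constructed in $O(D+f\log n)$ CONGEST rounds. This answers a question of Izumi, Emek, Wadayama, and Masuzawa.
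\end{abstract}

\section{Introduction}

\subsection{Motivation and Background}

When some links of a network fail, the damage should be assessed, and then repaired, without consulting the whole topology. An \emph{$f$-fault-tolerant connectivity labeling} ($f$-FTC labeling) addresses the first task. It decides whether $s$ and $t$ are connected in $G-F$ from the labels of $s$, $t$, and the at most $f$ edges of $F$. Dory and Parter~\cite{DP21} gave randomized schemes for general graphs. Izumi, Emek, Wadayama, and Masuzawa~\cite{IEWM23} gave the first deterministic polynomial-time construction, with $\tilde O(f^2)$ bits.\footnote{The notation $\tilde O(\cdot)$ suppresses $\Polylog(n)$ factors.} Long, Pettie, and Saranurak reduced the size to $\tilde O(\sqrt f)$ bits~\cite{LPS25}, and recently to $O(\log^2 n)$ bits for any number of faults~\cite{LPS26}.

The second task asks for more. The network maintains a spanning tree, typically one of minimum weight, and must learn \emph{which} edges replace the lost ones. The decoder of~\cite{IEWM23} finds edges that reconnect the tree, but not the lightest ones, and its labels grow with $f$. The decoder of~\cite{LPS26} tests the feasibility of a linear system and finds no edges. One can apply a connectivity scheme once per weight threshold, but this gives short labels only after the weights are rounded. This paper asks whether an optimal repair can be read from labels whose size does not depend on the number of faults.

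\subsection{Our Result}

Let $T$ be the minimum spanning tree (MST) of $G$, and let $T_F$ be the minimum spanning forest of $G-F$. The forest $T_F$ contains $T\setminus F$. We call its other edges the \emph{replacement edges} of $F$. A \emph{fault-tolerant MST labeling scheme} outputs the replacement edges and their weights from the labels of the edges in $F$. Weights are polynomially bounded integers throughout.

\begin{theorem}\label{thm:main}
There is a deterministic fault-tolerant MST labeling scheme for $n$-vertex graphs that is correct for every edge set $F$, of any size, and has the following bounds.
\begin{itemize}
\item An edge label has $O(\log^3 n)$ bits. If $G$ has no $K_q$ minor, it has $O(\log q\cdot\log^2 n)$ bits.
\item The construction time is polynomial, and the query time is $O(|F|\log^3 n)$.
\end{itemize}
After a query, the connectivity of any two vertices in $G-F$ is decided in $O(\log n)$ time from vertex labels of $O(\log n)$ bits.
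\end{theorem}

To our knowledge, no polylogarithmic labels for this problem were known, even randomized ones. The theorem follows from a property of weighted graphs. Classical sensitivity analysis~\cite{Tarjan82} assigns to each tree edge the single edge that replaces it when it fails alone. We show that slightly longer lists account for all combinations of faults at once.

\begin{theorem}\label{thm:lists}
In every weighted $n$-vertex graph, each edge $e$ can be assigned a list $R(e)$ of $O(\log^2 n)$ edges such that
\begin{equation}\label{eq:lists}
T_F\setminus T\ \subseteq\ \bigcup_{e\in F}R(e)\qquad\text{for every edge set }F.
\end{equation}
If $G$ has no $K_q$ minor, lists of size $O(\log q\cdot\log n)$ suffice. The lists are computed deterministically in polynomial time. There are graphs of maximum degree three in which \eqref{eq:lists} requires a list of size $\Omega(\log^2 n)$.
\end{theorem}

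The next bound holds for arbitrary labels, whether or not they store lists.

\begin{theorem}\label{thm:lower}
Any labeling scheme that determines the total weight of $T_F$ for all $F$ with $|F|=2$ needs labels of $\Omega(\log^2 n)$ bits, even on outerplanar graphs.
\end{theorem}

Thus the optimal label size on planar graphs is $\Theta(\log^2 n)$, both for two faults and for arbitrarily many. On general graphs we do not close the gap: a factor of $\log n$ remains. For connectivity alone, our labels are longer than those of~\cite{LPS26} by a factor of $\log n$, while the query time is near-linear in $|F|$ instead of cubic.

The construction behind Theorem~\ref{thm:main} is centralized. The deterministic scheme of~\cite{IEWM23} is constructed in $\tilde O(\sqrt m D+f^2)$ CONGEST rounds on a network with $m$ edges and diameter $D$. Its authors asked whether $\tilde O(\Poly(f)+D)$ rounds, or at least $\tilde O(\Poly(f)\cdot D)$ rounds, suffice. We answer this with a separate scheme.

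\begin{theorem}\label{thm:dist}
There is a deterministic $f$-FTC labeling scheme with $O(\log n)$ bits per vertex, $O(f\log^2 n)$ bits per edge, and $\tilde O(|F|^2)$ query time. Its labels are constructed by a deterministic CONGEST algorithm in $O(D+f\log n)$ rounds.
\end{theorem}

\begin{table}[t]
\centering
\caption{Labeling schemes for edge faults in general graphs. The randomized scheme answers each fixed query correctly with high probability.}
\medskip
\begin{tabular}{rcccc}
 & label size & query time & Det./Rand. & answer\\ \hline
\cite{DP21} & $O(\log^3 n)$ & $\tilde O(|F|)$ & Rand. & connectivity\\
\cite{IEWM23} & $\tilde O(f^2)$ & $\tilde O(|F|^4)$ & Det. & connectivity\\
\cite{LPS25} & $\tilde O(\sqrt f)$ & $\Poly(f\log n)$ & Det. & connectivity\\
\cite{LPS26} & $O(\log^2 n)$ & $\tilde O(|F|^3)$ & Det. & connectivity\\
Theorem~\ref{thm:dist} & $O(f\log^2 n)$ & $\tilde O(|F|^2)$ & Det. & connectivity\\
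Theorem~\ref{thm:main} & $O(\log^3 n)$ & $\tilde O(|F|)$ & Det. & exact MST\\
Theorem~\ref{thm:lower} & $\Omega(\log^2 n)$ & any & Det. & MST weight\\ \hline
\end{tabular}
\end{table}

\subsection{Applications}

Storing all the labels of Theorem~\ref{thm:main} gives a centralized oracle whose query time is optimal up to polylogarithmic factors.

\begin{corollary}\label{cor:oracle}
There is a deterministic data structure of $O(m\log^2 n)$ words, built in polynomial time, that reports the replacement edges of any edge set $F$ in $O(|F|\log^3 n)$ time.
\end{corollary}

The \emph{bottleneck} of two vertices is the minimum, over all paths joining them, of the largest weight on the path. With the order of the weights reversed, it is the bandwidth of a widest path.

\begin{corollary}\label{cor:bottleneck}
There is a deterministic labeling scheme with $O(\log^2 n)$ bits per vertex and $O(\log^3 n)$ bits per edge that returns the exact bottleneck of $s$ and $t$ in $G-F$, for every $F$, in $\tilde O(|F|+1)$ time.
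\end{corollary}

\subsection{Related Work}

The closest work is~\cite{LPS26}. It labels each edge by the cycles that contain it in a cycle basis of low congestion. Such bases were constructed by Freedman and Hastings~\cite{FH21} with congestion $O(\log^2 n)$, and by Knauer~\cite{Knauer26} with congestion $O(\log n)$. These constructions are free to choose the order in which edges are eliminated. In our problem the weights prescribe the order, and Theorem~\ref{thm:lists} shows that congestion $O(\log n)$ is then impossible.

Bil\`o, Gual\`a, Leucci, and Proietti~\cite{BGLP16} gave a centralized MST oracle with $\tilde O(|F|^2)$ query time. A dynamic algorithm with worst-case bounds can also serve as an oracle. This costs $n^{o(1)}$ time per fault deterministically~\cite{CGLNPS20}, and $\Polylog(n)$ time per fault with randomization, by the recent result of Meierhans, Probst Gutenberg, and Yeh~\cite{MPY26}. These structures access a shared memory during a query and are not labeling schemes. Fault-tolerant labels for approximate distances are studied in~\cite{DP21,HLRS26}.

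Several ingredients of our proofs are borrowed. Reinserting the edges that were routed through a deleted edge is a standard device in dynamic algorithms; see~\cite{MP26}. Lemma~\ref{lma:cycle} is a weighted girth bound of the kind proved by Bollob\'as and Szemer\'edi~\cite{BS02}, and we prove it by Rizzi's argument~\cite{Rizzi09}. Looking at the last edge of a cycle comes from the analysis of greedy spanners~\cite{ADDJS93}. Bounding the $j$-th largest cost by a multiple of $1/j$ is familiar from online Steiner trees~\cite{IW91,AA93}. Exponential potentials are standard in routing~\cite{AAFPW97}. The proof of Theorem~\ref{thm:lower} is an entropy form of the recursion used for static labels on weighted trees~\cite{GPPR04,KKKP04}. The sketch in Theorem~\ref{thm:dist} combines signed incidence vectors~\cite{AGM12}, Reed--Solomon syndromes~\cite{IEWM23}, and dyadic intervals.

\subsection{Roadmap}

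Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:framework} reduces the labeling problem to a routing problem, and Section~\ref{sec:outline} outlines the solution of that problem. Section~\ref{sec:wrapup} assembles the scheme, and Section~\ref{sec:details} supplies the proofs. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:dist} gives the distributed scheme, and Section~\ref{sec:conclusion} lists open questions.

\section{Notations and Terminologies}\label{sec:notation}

Let $G=(V,E)$ be a simple connected graph with $n\ge2$ vertices and $m$ edges. A disconnected graph is handled by treating its components separately. Vertices have identifiers of $O(\log n)$ bits, and weights are integers in $[0,n^{O(1)}]$. Logarithms are binary. The \emph{cycle rank} of a graph is the number of its edges outside a spanning forest.

The \emph{key} of an edge is the positive $O(\log n)$-bit integer formed by its weight followed by the identifiers of its endpoints. The words ``lighter'' and ``heavier'' refer to keys, which are distinct. For a subgraph $H$, let $\MSF(H)$ be the forest produced by Kruskal's algorithm. An edge of $H$ belongs to $\MSF(H)$ if and only if its endpoints are not joined by a path of lighter edges of $H$. We put $T=\MSF(G)$ and $T_F=\MSF(G-F)$, and regard both as edge sets. The following facts are immediate from Kruskal's algorithm.
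\begin{itemize}
\item[(K1)] $T\setminus F\subseteq T_F$.
\item[(K2)] The heaviest edge of a cycle of $G$ is not in $T$.
\item[(K3)] If $T_F\subseteq H\subseteq G-F$, then $\MSF(H)=T_F$.
\end{itemize}

We root $T$ arbitrarily, and let $c(v)\in\{0,\dots,n-1\}$ be the preorder number of $v$. The numbers of the vertices below a tree edge $e$ form an interval $I(e)$. The components of $T-F$ are called \emph{fragments}. Two vertices are in the same fragment if and only if their numbers lie in the same intervals $I(e)$, $e\in F\cap T$. A decoder is a single algorithm for all graphs, and it sees only the labels given in the query.

\section{Construction Framework}\label{sec:framework}

\subsection{From Replacement Lists to Labels}

We call lists that satisfy \eqref{eq:lists} \emph{replacement lists}. If each edge stores its list, the decoder holds a small set of candidates that contains all replacement edges. It then runs Kruskal's algorithm on the fragments.

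\begin{lemma}\label{lma:labels}
Replacement lists of size at most $K\ge1$ yield a fault-tolerant MST labeling scheme with $O(K\log n)$ bits per edge and $O(|F|K\log n)$ query time. After a query, connectivity is decided in $O(\log n)$ time from vertex labels of $O(\log n)$ bits.
\end{lemma}

\subsection{From Detours to Replacement Lists}

Condition \eqref{eq:lists} concerns exponentially many fault sets. It is equivalent to a condition with one requirement per edge.

\begin{definition}
A \emph{detour} of an edge $g\in E\setminus T$ is a simple path that joins the endpoints of $g$ and uses only edges lighter than $g$. A \emph{detour system} consists of one detour $P_g$ for each $g\in E\setminus T$. We write $\load(e)=|\{g: e\in P_g\}|$ and call $\max_e\load(e)$ the \emph{congestion} of the system.
\end{definition}

\begin{proposition}\label{prop:equiv}
A graph has replacement lists of size at most $K$ if and only if it has a detour system of congestion at most $K$.
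\end{proposition}

\begin{proof}
Given a detour system, let $R(e)=\{g:e\in P_g\}$. If $g\in T_F\setminus T$, then $G-F$ contains no detour of $g$. Hence $P_g$ contains an edge $e\in F$, and $g\in R(e)$.

Conversely, suppose that replacement lists are given. Fix $g\in E\setminus T$ and let $F=\{e\ne g: g\notin R(e)\}$. By \eqref{eq:lists}, $g\notin T_F$. Since $g$ is an edge of $G-F$, it has a detour $P_g$ in $G-F$. Every edge $e$ of this detour satisfies $g\in R(e)$. Choosing $P_g$ in this way for every $g$ gives $\load(e)\le|R(e)|$.
\end{proof}

\section{Technical Outline of Our Approach}\label{sec:outline}

\subsection{Obstacle in the Weighted Case}

By (K2), the tree path between the endpoints of $g$ is a detour of $g$. These paths can have congestion $\Omega(m)$, so detours must use non-tree edges as well.

Without weights, one can proceed as in~\cite{FH21}. Find a short cycle, delete a random edge of it, and use the rest of the cycle as the detour of the deleted edge. An edge is then unlikely to be used many times before it is deleted. With weights, the deleted edge must be the heaviest one on the cycle. A light edge may lie on many cycles and never be eligible for deletion.

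We avoid this obstacle by using edge deletion only in the analysis. It serves to show that a certain subgraph has \emph{one} short cycle. For that purpose any edge of a cycle may be deleted.

\subsection{First Technique: The Total Length of Shortest Detours}

Let $\ell:E\to\mathbb R_{\ge0}$ be an arbitrary length function, unrelated to the weights. Write $\ell(X)=\sum_{e\in X}\ell(e)$, and let $d_\ell(g)$ be the length of a shortest detour of $g$.

We need one parameter of $G$. The \emph{core} of a graph is obtained by repeatedly removing vertices of degree at most one. The edges of the core are partitioned into \emph{threads}. A thread is either a component that is a cycle, or a path, possibly closed, whose ends have degree at least three and whose inner vertices have degree two. Let $\gamma\ge1$ be the least integer with the following property: the core of every subgraph of $G$ that is not a forest has a cycle made of at most $\gamma$ threads.

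\begin{lemma}\label{lma:gamma}
We have $\gamma\le2\lceil\log n\rceil$. If $G$ has no $K_q$ minor, then $\gamma=O(\log q)$.
\end{lemma}

The next inequality is the main step of the paper.

\begin{lemma}\label{lma:total}
Let $\Lambda=\gamma(1+\ln m)$. For every length function $\ell$,
\[
\sum_{g\in E\setminus T}d_\ell(g)\ \le\ \Lambda\cdot\ell(E).
\]
\end{lemma}

The proof adds to $T$ the $j$ edges whose shortest detours are longest. Every cycle of the resulting graph contains a detour of one of these edges. On the other hand, a graph of cycle rank $j$ has a cycle of length at most $\gamma\ell(E)/j$. The sum in the lemma is therefore bounded by a harmonic series.

\subsection{Second Technique: Balancing the Loads}

Lemma~\ref{lma:total} bounds every weighted average of the loads, with a different system for each weighting. To obtain a single system, we take $\ell(e)=2^{\load(e)}$ and reroute any detour that is much longer than necessary. When none is left, the lemma applies, up to a constant factor, to the current system. With these lengths the weighted average is close to the maximum.

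\begin{lemma}\label{lma:balance}
A detour system of congestion at most $2\Lambda+2+\log m$ is computed deterministically in polynomial time.
\end{lemma}

\section{Wrap-Up}\label{sec:wrapup}

The labels are constructed in three steps.
\begin{enumerate}
\item Compute $T$ and its preorder numbers.
\item Compute the detour system of Lemma~\ref{lma:balance}. Its congestion is $K=O(\gamma\log n)$.
\item Form the lists $R(e)=\{g:e\in P_g\}$ and encode them by Lemma~\ref{lma:labels}.
\end{enumerate}
By Lemma~\ref{lma:gamma}, $K=O(\log^2 n)$ in general, and $K=O(\log q\cdot\log n)$ if $G$ has no $K_q$ minor. Proposition~\ref{prop:equiv} gives the upper bounds of Theorem~\ref{thm:lists}. Lemma~\ref{lma:labels} then gives Theorem~\ref{thm:main} and Corollary~\ref{cor:oracle}. The construction uses neither a bound on $|F|$ nor the value of $q$.

\section{Technical Details}\label{sec:details}

\subsection{Proof of Lemma~\ref{lma:labels}}

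The label of a vertex $v$ is $c(v)$. The \emph{record} of an edge $e$ consists of its key, the preorder numbers of its endpoints, and the interval $I(e)$ if $e\in T$. The label of $e$ consists of its own record and the records of the edges in $R(e)$. It has $O(K\log n)$ bits.

Let $k=|F\cap T|$. The intervals $I(e)$, $e\in F\cap T$, are laminar, and their boundaries cut the preorder into at most $2k+1$ ranges. Each range lies in one fragment. The decoder sorts the boundaries and scans them with a stack, which identifies the fragment of each range. It can then find the fragment of a vertex by binary search.

Let $C=\bigl(\bigcup_{e\in F}R(e)\bigr)\setminus F$, and let $H=(T\setminus F)\cup C$. The decoder obtains $C$, in the order of the keys, by sorting at most $|F|(K+1)$ records. By (K1) and \eqref{eq:lists}, we have $T_F\subseteq H\subseteq G-F$. Hence $\MSF(H)=T_F$ by (K3). This forest contains $T\setminus F$, so its remaining edges form the minimum spanning forest of the multigraph obtained from $H$ by contracting the fragments. The decoder runs Kruskal's algorithm on this multigraph and outputs the result, which is $T_F\setminus T$.

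The total time is $O(|F|K\log n)$. The same computation assigns each fragment to its component of $G-F$, so a connectivity query takes two binary searches. \qed

\subsection{Short Cycles}

\begin{proof}[Proof of Lemma~\ref{lma:gamma}]
Take a component of the core of a subgraph that is not a forest. If it is a cycle, it is a single thread. Otherwise, replace each of its threads by one edge. This gives a multigraph $M$ with at most $n$ vertices and minimum degree at least three, and $M$ is a minor of $G$. We must bound the girth of $M$. A loop or a pair of parallel edges gives girth at most two, so assume that $M$ is simple.

Let $r=\lceil\log n\rceil$. If the girth exceeds $2r$, the non-backtracking walks of length at most $r$ from a fixed vertex have distinct ends. There are at least $1+3(2^r-1)>n$ such walks, a contradiction.

For the second bound we use a theorem of Diestel and Rempel~\cite{DR05}. There is a constant $c_0$ such that every graph of minimum degree at least three and girth at least $6\log q+3\log\log q+c_0$ has a $K_q$ minor.
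\end{proof}

\begin{lemma}\label{lma:cycle}
For every length function $\ell$, a subgraph $H$ of cycle rank $j\ge1$ has a cycle of length at most $\gamma\ell(E)/j$.
\end{lemma}

\begin{proof}
Repeat the following step while the current graph has a cycle. Choose a cycle made of at most $\gamma$ threads of the current core, and delete all edges of its longest thread.

A cycle that uses one edge of a thread uses the whole thread. Hence deleting the first edge of the chosen thread lowers the cycle rank by one, and deleting its other edges does not change the rank. The process therefore chooses exactly $j$ cycles of $H$. Each is at most $\gamma$ times as long as the thread deleted from it, and the deleted threads are edge-disjoint. So the $j$ cycles have total length at most $\gamma\ell(E)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lma:total}}

Number the edges of $E\setminus T$ so that $d_\ell(g_1)\ge d_\ell(g_2)\ge\cdots$. Fix $j$, and let $H_j=T\cup\{g_1,\dots,g_j\}$. This graph has cycle rank $j$. By Lemma~\ref{lma:cycle}, it has a cycle $Z$ with $\ell(Z)\le\gamma\ell(E)/j$.

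By (K2), the heaviest edge of $Z$ is not in $T$, so it is $g_i$ for some $i\le j$. The other edges of $Z$ are lighter than $g_i$ and form a detour of $g_i$. Consequently,
\[
d_\ell(g_j)\ \le\ d_\ell(g_i)\ \le\ \ell(Z)\ \le\ \frac{\gamma\,\ell(E)}{j}.
\]
Summing over at most $m$ values of $j$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lma:balance}}

Start with the tree paths as detours. For the current system, define
\[
\ell(e)=2^{\load(e)},\qquad \Phi=\ell(E),\qquad \Delta(g)=\tfrac12\,\ell(P_g)-d_\ell(g).
\]
While some $g\in E\setminus T$ has $\Delta(g)\ge\Phi/m$, replace $P_g$ by a shortest detour of $g$ with respect to $\ell$, and recompute these quantities.

\paragraph{Running time.}
Removing $P_g$ halves the length of each of its edges, so it lowers $\Phi$ by $\ell(P_g)/2$. Adding the new detour then raises $\Phi$ by at most $d_\ell(g)$, where $\ell$ denotes the lengths before the step. Each step therefore multiplies $\Phi$ by at most $1-1/m$. We always have $m\le\Phi\le m2^m$, so there are at most $m^2$ steps. A step consists of at most $m$ shortest-path computations on integers of $O(m)$ bits.

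\paragraph{Congestion.}
At termination $\sum_g\Delta(g)\le\Phi$. By Lemma~\ref{lma:total},
\[
\sum_{e\in E}\ell(e)\log\ell(e)=\sum_{e\in E}\load(e)\,\ell(e)=\sum_g\ell(P_g)
\le 2\Phi+2\sum_g d_\ell(g)\le(2\Lambda+2)\,\Phi .
\]
By the convexity of $x\log x$, the left side is at least $\Phi\log(\Phi/m)$. Hence every edge satisfies $\load(e)\le\log\Phi\le2\Lambda+2+\log m$. \qed

\subsection{Proof of Corollary~\ref{cor:bottleneck}}

We add the usual static labels for path maxima. Take a centroid decomposition of $T$. The \emph{profile} of a vertex $v$ lists its $O(\log n)$ centroid ancestors $z$ from the top down, ending with $v$ itself. With each $z$ it stores the largest key on the tree path from $v$ to $z$, or zero if $z=v$. We append to each vertex label its profile, and to each edge label the profile of one endpoint. This adds $O(\log^2 n)$ bits.

For a threshold $\theta\ge0$, let $G^\theta$ and $T^\theta$ consist of the edges of $G$ and $T$ with key at most $\theta$. These two graphs have the same components. Each component is a subtree of $T$, and its highest centroid is a centroid ancestor of all its vertices. Call this centroid the \emph{name} of those vertices. The name of $v$ is the first entry of its profile whose stored key is at most $\theta$.

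The decoder thus knows the names of $s$ and $t$. It also knows the names of the endpoints of every candidate $g\in C$ with key at most $\theta$. Indeed, if $g\in R(e)$ with $e\in F$, then $P_g$ lies in $G^\theta$ and contains $e$. So the endpoints of $g$ have the same name as those of $e$.

Two vertices are connected in $T^\theta-F$ if and only if they have the same name and lie in the same fragment. Moreover, $\MSF(G^\theta-F)$ consists of the edges of $T_F$ with key at most $\theta$. Each of these edges is in $T^\theta-F$ or in $C$. The decoder therefore builds a graph whose nodes are pairs (name, fragment) and whose edges are the candidates with key at most $\theta$. The nodes of $s$ and $t$ are connected in this graph if and only if $s$ and $t$ are connected in $G^\theta-F$.

This test takes $\tilde O(|F|+1)$ time. A binary search with $O(\log n)$ tests finds the least such $\theta$, or shows that none exists. For $s\ne t$, this $\theta$ is the key of a bottleneck edge, and it contains the weight of that edge. \qed

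\section{Lower Bounds}\label{sec:lower}

\subsection{The Size of Replacement Lists}

We prove the last statement of Theorem~\ref{thm:lists}. Let $N=2^h$ with $h\ge5$. Start with a path on the vertices $0,1,\dots,N$ whose edges have weight zero. This path is $T$. We add chords in stages $i=5,\dots,h$, and each chord is heavier than all earlier edges. The chords will form a matching, so the maximum degree is three.

In stage $i$, call the multiples of $N/2^i$ \emph{points}, and call the subpaths between consecutive points \emph{segments}. The $2^{i-1}$ odd multiples are \emph{new} points. All chords of earlier stages join points that are not new. The \emph{skeleton} is the graph on the points whose edges are the segments and the current chords.

We add $2^{i-3}$ chords, one at a time. Before each addition, more than $2^{i-2}$ new points have no chord. Fix one of them. The skeleton has maximum degree three, so fewer than $3\cdot2^{i-4}<2^{i-2}$ points lie within $i-4$ hops of it. Hence another new point without a chord lies at least $i-3$ hops away. We join the two points by a chord $g$.

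A detour of $g$ uses only earlier edges, so it corresponds to a path of at least $i-3$ hops in the skeleton. No two consecutive hops are chords. The detour thus contains at least $(i-4)/2$ segments, each of which has $N/2^i$ path edges. In every detour system, the average load of the $N$ path edges is therefore at least
\[
\frac1N\sum_{i=5}^{h}2^{i-3}\cdot\frac{i-4}{2}\cdot\frac{N}{2^i}=\frac{(h-4)(h-3)}{32}.
\]
By Proposition~\ref{prop:equiv}, some replacement list has size $\Omega(\log^2 n)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $N=2^h$. Take a path $u_0,\dots,u_N$ with edges $e_a=\{u_a,u_{a+1}\}$, and join a vertex $r$ to every $u_i$. This graph is outerplanar. The path edges and the edge $\{r,u_0\}$ have weight zero. For $1\le i\le N$, let $\nu(i)$ be the exponent of the largest power of two that divides $i$. Give $\{r,u_i\}$ the weight
\[
(h+1-\nu(i))\,N+x_i .
\]
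Here $x_N=0$, and $x_1,\dots,x_{N-1}$ are independent and uniform in $\{0,\dots,N-1\}$.

Let $F=\{e_a,e_b\}$ with $a<b$. The replacement edges are $\{r,u_N\}$ and $\{r,u_i\}$, where $i$ is the unique element of $(a,b]$ that maximizes $\nu$. So the labels of $e_a$ and $e_b$ determine $x_i$.

For $0\le j\le h$ and $0\le a<2^j$, let $Y_{j,a}$ be the tuple of the labels of the $2^{h-j}$ edges $e_b$ with $b\equiv a\pmod{2^j}$. Let $X_j=(x_i:\nu(i)\ge j)$. Writing $\mathrm H$ for Shannon entropy, put
\[
\alpha_j=\frac1N\sum_{a=0}^{2^j-1}\mathrm H(Y_{j,a}\mid X_j).
\]

Fix $j\ge1$ and $a<2^{j-1}$. The tuple $Y_{j-1,a}$ is the union of $Y_{j,a}$ and $Y_{j,a+2^{j-1}}$. For $b=p2^j+a$, the only multiple of $2^{j-1}$ in $(b,b+2^{j-1}]$ is $p2^j+2^{j-1}$. Hence $Y_{j-1,a}$ determines all $2^{h-j}$ values $x_i$ with $\nu(i)=j-1$. Each of these values has entropy $h$, and they are independent of each other and of $X_j$. It follows that
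\[
\mathrm H(Y_{j,a}\mid X_j)+\mathrm H(Y_{j,a+2^{j-1}}\mid X_j)
\ \ge\ \mathrm H(Y_{j-1,a}\mid X_j)
\ =\ 2^{h-j}h+\mathrm H(Y_{j-1,a}\mid X_{j-1}).
\]
Summing over $a<2^{j-1}$ and dividing by $N$ gives $\alpha_j\ge\alpha_{j-1}+h/2$. Thus $\alpha_h\ge h^2/2$.

Since $X_h$ is constant, $\alpha_h$ is the average entropy of the label of a single path edge. A string of at most $B$ bits has entropy at most $B+1$. So some label has at least $h^2/2-1=\Omega(\log^2 n)$ bits. \qed

\section{Distributed Construction}\label{sec:dist}

This section proves Theorem~\ref{thm:dist}. Weights play no role, and $T$ now denotes a BFS tree. The numbers $c(v)$, the intervals $I(e)$, and the fragments are defined from $T$ as before.

The expensive part of the distributed construction in~\cite{IEWM23} is a hierarchy of sparse subgraphs. It is needed because a syndrome can be decoded only when the cut has few edges. We keep all edges and instead coarsen the names of their endpoints. The decoder proceeds from coarse names to fine names. At each step only $O(|F|)$ names can occur on the relevant cuts, however many edges those cuts have.

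\paragraph{Labels.}
Let $h=\lceil\log n\rceil$, and let $p$ be the least prime greater than $n^2$. For $0\le i\le h$, put
\[
\beta_i(v)=1+\lfloor c(v)/2^{h-i}\rfloor .
\]
A \emph{block} of level $i$ is a nonempty set of all vertices that share one value of $\beta_i$, and we identify the block with that value. Level $0$ has one block, and the blocks of level $h$ are singletons. Each block is the union of at most two blocks of the next level.

Let $\rho(a)=(1,a,\dots,a^{4f-1})\in\mathbb F_p^{4f}$. For a spanning subgraph $H$ and a set $S\subseteq V$, define
\[
\sigma_i^H(S)=\sum_{v\in S}\ \sum_{u:\{u,v\}\in H}\bigl(\rho(\beta_i(u))-\rho(\beta_i(v))\bigr).
\]
This function is additive over disjoint sets. The two terms of an edge inside $S$ cancel, so only the edges leaving $S$ contribute. In particular, $\sigma_i^H(V)=0$.

The label of a vertex $v$ is $c(v)$. The label of an edge contains the numbers of its endpoints. The label of a tree edge $e$ also contains $n$, $p$, $I(e)$, and the vectors $\sigma_1^G(S_e),\dots,\sigma_h^G(S_e)$, where $S_e$ is the set of vertices below $e$. Its size is $O(f\log^2 n)$ bits.

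\paragraph{Construction.}
A BFS tree, the value $n$, the subtree sizes, and the preorder numbers are computed in $O(D)$ rounds by standard broadcasts and convergecasts. In one more round, each vertex sends its number to its neighbors. Each vertex $v$ then computes the $4fh$ field elements of the vectors $\sigma_i^G(\{v\})$ locally. A pipelined convergecast computes all subtree sums in $O(D+fh)$ rounds.

\paragraph{Decoding.}
Let $H=G-F$ and $k=|F\cap T|$. If $k=0$, then $H$ is connected, so assume $k\ge1$. The decoder uses only the first $4k$ coordinates of each vector.

Each fragment $S$ is obtained from $V$ or from a set $S_e$ by removing disjoint sets $S_{e'}$, where $e,e'\in F\cap T$. The decoder computes $\sigma_i^G(S)$ by additivity. It then subtracts the terms of the edges in $F$ to obtain $\sigma_i^H(S)$.

Call a block \emph{pure} if it lies in one fragment, and \emph{mixed} otherwise. The fragment changes at most $2k$ times along the preorder, so each level has at most $2k$ mixed blocks. Call a block of level $i\ge1$ \emph{active} if it lies in a mixed block of level $i-1$. Each level has at most $4k$ active blocks. The decoder knows these blocks, and it knows the fragment of each pure one.

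Let $H_i$ be the set of edges of $H$ that have an endpoint in a pure block of level $i$. Then $\emptyset=H_0\subseteq H_1\subseteq\dots\subseteq H_h$, and $H_h$ contains all edges of $H$. Let $\Qcal_i$ be the partition of $V$ into the components of $(T\setminus F)\cup H_i$. Thus $\Qcal_0$ consists of the fragments, and $\Qcal_h$ consists of the components of $G-F$.

\begin{lemma}\label{lma:level}
Given $\Qcal_{i-1}$ and the vectors $\sigma_i^H$ of the fragments, the decoder computes $\Qcal_i$ in $\tilde O(k^2)$ time.
\end{lemma}

\begin{proof}
Fix $Q\in\Qcal_{i-1}$. An edge of $H$ that leaves $Q$ is not in $H_{i-1}$, so both of its endpoints lie in active blocks of level $i$. Therefore
\[
\sigma_i^H(Q)=\sum_{B\text{ active at level }i}z_Q(B)\,\rho(B).
\]
Here $z_Q(B)$ is the number of edges leaving $Q$ whose outer endpoint is in $B$, minus the number whose inner endpoint is in $B$. The active blocks are known, distinct elements of $\mathbb F_p$, and there are at most $4k$ of them. So the first $4k$ coordinates form a Vandermonde system that determines every $z_Q(B)$ modulo $p$.

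Let $B$ be a pure active block contained in a part $Q'\ne Q$. No inner endpoint lies in $B$, so $z_Q(B)$ is the number of edges of $H$ between $Q$ and $B$. This number is less than $p$, so it is nonzero modulo $p$ exactly when such an edge exists. In that case the decoder marks the pair $\{Q,Q'\}$.

Every marked pair is joined by an edge of $H_i$. Conversely, consider an edge of $H_i$ between two parts of $\Qcal_{i-1}$. It has an endpoint in a pure block of level $i$, and that block is active. So the two parts are marked. Merging the marked pairs therefore gives $\Qcal_i$.

There are at most $k+1$ parts, and each transposed Vandermonde system is solved with $\tilde O(k)$ field operations~\cite{KL88}.
\end{proof}

Computing the vectors of the fragments takes $\tilde O(|F|k)$ time. Applying Lemma~\ref{lma:level} for $i=1,\dots,h$ takes $\tilde O(k^2)$ time. The decoder finally checks whether the fragments of $s$ and $t$ belong to the same part of $\Qcal_h$. This proves Theorem~\ref{thm:dist}.

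\section{Concluding Remarks}\label{sec:conclusion}

We have shown that the optimal repair of a minimum spanning tree, after any set of edge faults, can be read from polylogarithmically many bits per faulty edge. The following questions remain open.
\begin{itemize}
\item Is the optimal label size on general graphs $\Theta(\log^2 n)$? By Theorem~\ref{thm:lists}, such a scheme cannot store replacement lists explicitly.
\item Can a detour system of polylogarithmic congestion be computed in near-linear time? A deterministic algorithm would be of interest for worst-case dynamic connectivity and MST, whose known polylogarithmic solutions are randomized~\cite{MPY26}.
\item Can labels of size independent of $f$ be constructed deterministically in $\tilde O(D)$ CONGEST rounds, even for connectivity?
\end{itemize}

\end{document}
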